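\documentclass[11pt, a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\FF{\mathbb{F}} \def\ZZ{\mathbb{Z}}
\def\BB{\mathcal{B}} \def\PP{\mathcal{P}} \def\cZ{\mathcal{Z}}
\def\Ga{\Gamma} \def\Si{\Sigma} \def\De{\Delta}
\def\a{\alpha} \def\b{\beta} \def\l{\lambda} \def\s{\sigma} \def\t{\tau}
\def\la{\langle} \def\ra{\rangle}
\def\Aut{{\rm Aut}} \def\soc{{\rm soc}} \def\PG{{\rm PG}}
\def\SL{{\rm SL}} \def\GL{{\rm GL}} \def\Sp{{\rm Sp}} \def\Sz{{\rm Sz}}
\def\PSL{{\rm PSL}} \def\PGL{{\rm PGL}} \def\PSU{{\rm PSU}} \def\PGU{{\rm PGU}}
\def\GaL{{\rm \Gamma L}} \def\AGaL{{\rm A\Gamma L}}
\def\PSiL{{\rm P\Sigma L}} \def\PGaU{{\rm P\Gamma U}}

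\title{Classification of symmetric graphs with complete quotients beyond almost multicovers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Ga$ be a finite $G$-symmetric graph with a $G$-invariant partition into blocks of size $v$ whose quotient graph is complete. Let $s$ be the number of vertices of one block with no neighbour in another given block. The case $s=1$, that of almost multicovers, was classified in a series of earlier papers. We treat all $s \ge 2$ at once, provided that $v > s(s-1)$ and that vertices of a block with the same neighbouring blocks have been identified. Seven infinite families and finitely many further graphs occur, among them new graphs on Hermitian unitals, inversive planes and symplectic spaces. We deduce a sharp cubic bound on $v$ in terms of $s$, above which $\Ga$ must have an almost multicover as a quotient.
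\end{abstract}

\section{Introduction}

The aim of this paper is to free the classification of almost multicovers of complete graphs from its defining assumption, that exactly one vertex of a block has no neighbour in another given block. We allow any number $s$ of such vertices and ask that the blocks have more than $s(s-1)$ vertices, which is no restriction when $s=1$. Nothing is assumed about the type of the group or about the associated design.

All graphs and groups are finite. For $G \le \Aut(\Ga)$, the graph $\Ga$ is {\em $G$-symmetric} if $G$ is transitive on its vertices and on its arcs. Let $\BB$ be a nontrivial $G$-invariant partition of $V(\Ga)$. Two blocks are adjacent in the {\em quotient graph} $\Ga_{\BB}$ when some edge of $\Ga$ joins them. We always assume $\Ga_{\BB} \cong K_n$, so that $G$ is doubly transitive on $\BB$. For distinct $B, C \in \BB$ put
$$
v = |B|, \qquad k = |\Ga(C) \cap B|, \qquad s = v-k,
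$$
where $\Ga(C)$ is the set of vertices with a neighbour in $C$. If $s=1$, then $\Ga$ is an {\em almost multicover} of $\Ga_{\BB}$.

The almost multicovers with $k \ge 2$ have been sorted according to a $2$-design on $\BB$ introduced by Zhou \cite{Zhou02}. Trivial linear spaces were treated in \cite{GP, Zhou02}. Giulietti, Marcugini, Pambianco and Zhou \cite{GMPZ} treated nontrivial linear spaces with $G$ almost simple, and found the unitary graphs. The affine groups were treated in \cite{CFZ} and the remaining designs in \cite{FFXZ16}. For $s \ge 2$ there are classifications when $k=1$ \cite{FFXZ17}, when $G_B$ is doubly transitive on $B$ and $v \ge n-1$ \cite{GP}, and when an associated design is the complement of a linear space \cite{FZZ}. The cases where $s$ is $2$ or an odd prime were studied in \cite{IPZ, XZ}, with emphasis on $2$-arc transitive quotients.

Suppose $s \ge 1$. For $\a \in B$, let $Z(\a)$ be the set of blocks other than $B$ that contain no neighbour of $\a$. We call $(\Ga, G, \BB)$ {\em reduced} if the sets $Z(\a)$, $\a \in B$, are distinct. This is the condition of having no repeated blocks in \cite{FZZ, Zhou03}, and it always holds when $s=1$. In general, grouping the vertices of each block according to $Z(\a)$ gives a $G$-invariant refinement $\PP$ of $\BB$, with parts of size $c$ say. The quotient $\Ga_{\PP}$ is then reduced, has quotient $K_n$, and has parameters $v/c$, $k/c$ and $s/c$.

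A reduced graph is a flag graph $\Ga(G, Z, \Psi)$, built from $G$, the set $Z = Z(\a)$ and a self-paired orbital $\Psi$; see Definition \ref{def:flag}. Our main result is the following.

\begin{theorem}
\label{thm:class}
Let $(\Ga, G, \BB)$ be reduced, with $\Ga_{\BB} \cong K_n$, $k \ge 2$ and $s \ge 1$. Suppose that
$$
v > s(s-1).
$$
Then either $s=1$, or $\Ga \cong \Ga(G, Z, \Psi)$ with $(G, Z)$ as in one of the rows of Table \ref{tab}. Conversely, every row gives rise to graphs satisfying these hypotheses.
\end{theorem}

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{r|l|l|l|l|l}
\hline
 & Group & $n$ & $Z$ & $s$ & $v$ \\ \hline
1 & $\PSL(2,q^2) \le G \le \PSiL(2,q^2)$, & $q^2+1$ & circle through $\s$ & $\frac{q+1}{2}$ & $qs$ \\
 & $q$ odd & & & & \\
2 & $\soc(G) = \PSU(3,q)$, & $q^3+1$ & Example \ref{ex:unitary} & $\frac{q+1}{3}$, $\frac{2(q+1)}{3}$ & $qs$ \\
 & $3 \mid q+1$, $q \ge 5$ & & & & \\
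3 & $\soc(G) = \PSL(3,q)$ & $q^2+q+1$ & line missing $\s$ & $q$ & $q^2$ \\
4 & $\soc(G) = \PSL(4,q)$, & $\frac{q^4-1}{q-1}$ & plane through $\s$ & $q+1$ & $q^2+q+1$ \\
 & or $G = A_7$ and $q=2$ & & & & \\
5 & $\SL(3,q) \unlhd H$ & $q^3$ & $2$-subspace & $q+1$ & $q^2+q+1$ \\
6 & $\Sp(4,q)' \unlhd H$ & $q^4$ & totally isotropic & $q+1$ & $(q^2+1)s$ \\
 & & & $2$-subspace & & \\
7 & $H \le \GaL(1,n)$ & $p^{2f}$ & Example \ref{ex:one} & $2$ & $4$ \\ \hline
8 & $\PSL(3,q) \le G \le \PSiL(3,q)$, & $7$, $21$ & hyperoval through $\s$ & $q$ & $q^2$ \\
 & $q = 2, 4$ & & (Example \ref{ex:spor}) & & \\
9 & $\soc(G) = M_{22}$ & $22$ & hexad through $\s$ & $5$ & $21$ \\
10 & $G = \Sp(6,2)$ & $28$ & Example \ref{ex:spor} & $5$ & $45$ \\
11 & $G = \PSL(2,11)$ & $11$ & star & $2$ & $5$ \\
12 & $H = \PGL(2,5)$, $A_6$ or $S_6$ & $2^4$ & star & $2$ & $6$ \\
13 & $H = \la \SL(2,3), \FF_5^* \ra$ & $5^2$ & star & $2$ & $4$ \\
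14 & $H = N_{\GL(2,11)}(\SL(2,3))$ & $11^2$ & star & $2$ & $4$ \\
15 & $\SL(2,5) \unlhd H \le \GaL(2,9)$ & $9^2$ & star & $2$ & $5$ \\
16 & $H = \la \SL(2,5), \FF_{19}^* \ra$ & $19^2$ & star & $2$ & $5$ \\ \hline
\end{tabular}
\caption{$G$ is doubly transitive of degree $n$, $H = G_{\s}$, and $\s$ is to be deleted from $Z$. In rows 5--7 and 12--16, $G$ is affine and $\s=0$. Stars are defined in Example \ref{ex:star}.}
\label{tab}
\end{table}

The orbitals $\Psi$ are described in Section \ref{sec:def}, by a general rule and, for the infinite families, explicitly. The graphs in row 3 were found in \cite{FZZ}. Those in row 9, and in row 5 with $q=2$, appear in \cite{GP}.

Our first corollary does not require the graph to be reduced. Put $f(s) = 3s-1$ for $2 \le s \le 4$, and $f(s) = (s-1)^2+1$ for $s \ge 5$.

\begin{corollary}
\label{cor:bound}
Suppose $\Ga_{\BB} \cong K_n$, $s \ge 2$ and $v > sf(s)$. Then $\BB$ has a $G$-invariant refinement $\PP$ with parts of size $s$ such that $\Ga_{\PP}$ is an almost multicover of $K_n$. The bound is best possible for $s=2$ and whenever $s-1$ is a prime power.
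\end{corollary}

\begin{corollary}
\label{cor:finite}
Let $(\Ga, G, \BB)$ be reduced, with $\Ga_{\BB} \cong K_n$ and $s \ge 2$.
\begin{itemize}
\item[\rm (a)] If $k = v-2 \ge 2$, then $\Ga$ arises from Table \ref{tab}, and $v \in \{4,5,6,10\}$.
\item[\rm (b)] If $\Ga$ does not arise from Table \ref{tab}, then either $n \le \max\{s^6, 59^2\}$, or $G \le \AGaL(1,n)$ and $k \le s$.
\end{itemize}
\end{corollary}

We do not classify the graphs with $v \le s(s-1)$. By (b), only finitely many of them remain for each $s$, apart from those of one-dimensional affine groups. Some restriction on $v$ is needed if one wants an explicit list: by Lemma \ref{lem:flag}, every nonzero orbit of every linear group that is intransitive on nonzero vectors gives a reduced graph.

Theorem \ref{thm:class} depends on the classification of doubly transitive groups, and hence on that of finite simple groups. It uses neither the classification for $s=1$ nor a computer search. The main combinatorial tool is a theorem of F\"uredi \cite{Furedi} on intersecting hypergraphs, which is applied in Section \ref{sec:adm}. The groups of Lie rank one are handled in Section \ref{sec:char}, and the proofs are completed in Section \ref{sec:proof}. We refer to \cite{DM} for permutation groups and to \cite{BV} for strongly regular graphs and their eigenvalues.

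\section{Definition of the graphs}
\label{sec:def}

Let $G$ be a doubly transitive permutation group on a set $X$ of size $n$. Fix distinct $\s, \t \in X$ and write
$$
Y = X \setminus \{\s\}, \qquad H = G_{\s}, \qquad K = G_{\s\t}.
$$
Since $|G|$ is even and $G$ is doubly transitive, some involution $w \in G$ interchanges $\s$ and $\t$. The following is the flag graph construction of \cite{Zhou02, Zhou03}, expressed in terms of non-neighbours.

\begin{definition}
\label{def:flag}
A nonempty proper subset $Z$ of $Y$ is {\em admissible} if its setwise stabilizer $L = H_Z$ is transitive on $\De = Y \setminus Z$. Let $\Psi$ be a self-paired $G$-orbit of pairs $((\s_1, Z_1), (\s_2, Z_2))$ of elements of $(\s, Z)^G$ with $\s_1 \ne \s_2$, $\s_1 \notin Z_2$ and $\s_2 \notin Z_1$. The {\em flag graph} $\Ga(G, Z, \Psi)$ has vertex set $(\s, Z)^G$ and arc set $\Psi$. Its blocks are the sets of vertices with a common first entry.
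\end{definition}

Put $\cZ = Z^H$. For $x \in Y$ let $S(x)$ be the set of members of $\cZ$ containing $x$, and put $A = \cZ \setminus S(\t)$. Admissibility means that $H$ is transitive on the pairs $(x, Z') \in Y \times \cZ$ with $x \notin Z'$. Equivalently, $K$ is transitive on $A$.

\begin{lemma}
\label{lem:flag}
\begin{itemize}
\item[\rm (a)] (cf.\ \cite[Corollary 3.3]{Zhou03}) The reduced triples with complete quotient and $s \ge 1$ are precisely those given by flag graphs. Moreover, $v = |\cZ|$ and $s = |S(\t)|$.
\item[\rm (b)] For admissible $Z$, let $K$ act on $A \times A$ by $(Z_1, Z_2)^g = (Z_1^g, Z_2^{wgw})$. The possible $\Psi$ correspond bijectively to the $K$-orbits that are invariant under interchanging the coordinates. At least one such orbit exists.
\end{itemize}
\end{lemma}

\begin{proof}
(a) In a reduced triple the map $\a \mapsto (B, Z(\a))$, where $\a \in B$, is injective and $G$-equivariant. In particular, $G$ is faithful on $\BB$. The set $Z(\a)$ is admissible because $G_{\a}$ is transitive on the neighbours of $\a$, and the arcs form an orbit $\Psi$ of the required kind. Conversely, in a flag graph $(\s, Z)$ has a neighbour with first entry $x$ for some $x \in \De$, hence for all $x \in \De$, and for no other $x$.

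(b) Associate with $(Z_1, Z_2)$ the $G$-orbit of $((\s, Z_1), (\t, Z_2^w))$. By double transitivity this matches the $K$-orbits on $A \times A$ with the $G$-orbits of pairs as in Definition \ref{def:flag}. Applying $w$ shows that the paired orbit is associated with $(Z_2, Z_1)$. For the last assertion take $Z_1 = Z_2$.
\end{proof}

We now check that every set in Table \ref{tab} is admissible with the stated parameters. This proves the converse part of Theorem \ref{thm:class}. Throughout, $\omega$ denotes a primitive element of the field under discussion.

In the first two examples $F = \FF_{q^2}$, and an {\em $\FF_q$-line} is a coset of a $1$-dimensional $\FF_q$-subspace of $F$, called its {\em direction}. The $\FF_q$-lines missing $0$ are
$$
W_{\xi} = \{x \in F: x/\xi + (x/\xi)^q = 1\}, \qquad \xi \in F^*.
$$
Write $(a, \phi)$ for the element $x \mapsto ax^{\phi}$ of $\GaL(1,q^2)$. It maps $W_{\xi}$ to $W_{a\xi^{\phi}}$. If $W$ is an $\FF_q$-line through $0$, then
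\begin{equation}
\label{eq:line}
\{x \mapsto ax+b : a \in \FF_q^*,\ b \in W\} \mbox{ is transitive on } F \setminus W.
\end{equation}

\begin{example}[Row 1]
\label{ex:circle}
Let $q$ be odd, $X = F \cup \{\infty\}$, $\s = \infty$, $\t = 0$ and $G = \PSL(2,q^2) \rtimes \Si$ with $\Si \le \Aut(F)$. The circles through $\infty$ are the $\FF_q$-lines with $\infty$ adjoined. We have $K = T \rtimes \Si$, where $T \ge \FF_q^*$ is the group of nonzero squares. So every $\FF_q$-line $Z$ is admissible by (\ref{eq:line}), and $\cZ$ consists of all lines in $(q+1)/2$ directions.

After conjugating by an element of $\PGL(2,q^2)$ we may assume $A = \{W_{\xi}: \xi \in T\}$. Take $w: x \mapsto 1/x$, so that $w(a,\phi)w = (a^{-1},\phi)$. The orbits in Lemma \ref{lem:flag}(b) are
$$
\{(W_{\xi}, W_{\eta}) : \xi, \eta \in T,\ \xi\eta \in \l^{\Si}\}, \qquad \l \in T.
$$
Each is symmetric, and gives a graph of order $q(q+1)(q^2+1)/2$ and valency $q(q-1)|\l^{\Si}|$.
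\end{example}

\begin{example}[Row 2]
\label{ex:unitary}
Let $q = p^e \ge 5$ with $3 \mid q+1$, so that $e$ is odd, and let $\PSU(3,q) \le G \le \PGaU(3,q)$. As in \cite{GMPZ}, the points of the Hermitian unital are $\s = \la 0,1,0 \ra$ and the points $\la x,y,1 \ra$ with $x^{q+1} = y+y^q$. Take $\t = \la 0,0,1 \ra$. The elements of $K$ have the form $\la x,y,1 \ra \mapsto \la ax^{\phi}, a^{q+1}y^{\phi}, 1 \ra$. This identifies $K$ with a subgroup of $\GaL(1,q^2)$ containing the group $T \ge \FF_q^*$ of nonzero cubes. The lines of the unital through $\s$ are indexed by the coordinate $x \in F$. The group $H$ permutes them as $F \rtimes K$, and the kernel is transitive on the $q$ points of $Y$ on each of them.

Let $Z$ be the set of $q^2$ points whose $x$-coordinate lies in a given $\FF_q$-line. It is admissible by (\ref{eq:line}). Here $v = qs$, and $s$ is the length of the $K$-orbit of the direction of that line. Thus $s = j(q+1)/3$ with $j \in \{1,2,3\}$. Row 2 consists of the cases $j=1,2$.

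Identify $A$ with $\{W_{\xi} : \xi \in D\}$, where $D$ is a $K$-orbit on $F^*$ made up of $j$ cosets of $T$. Take $w: \la x,y,z \ra \mapsto \la -x,z,y \ra$, so that $w(a,\phi)w = (a^{-q},\phi)$. The action in Lemma \ref{lem:flag}(b) becomes
\begin{equation}
\label{eq:act}
(\xi, \eta) \mapsto (a\xi^{\phi}, a^{-q}\eta^{\phi}) \qquad \mbox{on } D \times D.
\end{equation}
The $T$-orbit of $(\xi,\eta)$ is determined by the coset $\xi T$ and by $\l = \xi^q\eta$. Interchanging the coordinates replaces $\l$ by $\l^q$. Conjugating by an element of $\PGU(3,q)$, we may assume that $D = T$ or $D = F^* \setminus T$. Then $K = T \rtimes \Si$ with $\Si \le \Aut(F)$.

If $j=1$, we obtain one graph for each $\Si$-orbit of elements $\l \in T$ with $\l^q \in \l^{\Si}$. Its valency is $q^2(q-1)|\l^{\Si}|$.

If $j=2$, then $\Si$ is generated by $x \mapsto x^q$, which interchanges $\omega T$ and $\omega^2 T$, and by a group $\Si_0$ of odd order, which fixes both. Choosing $\xi \in \omega T$ labels the $K$-orbits by the $\Si_0$-orbits of elements $\l \in T \cup \omega T$. If $\l \in \omega T$, then $\eta \in \omega^2 T$ and the orbit is symmetric. If $\l \in T$, then $\eta \in \omega T$, and the orbit is symmetric exactly when $\l^q \in \l^{\Si_0}$, that is, when $\l \in \FF_q$. So there is one graph for each $\Si_0$-orbit on $\FF_q^* \cup \omega T$, of valency $q^2(q-1)|\l^{\Si_0}|$.
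\end{example}

\begin{remark}
Taking for $Z$ a single line of the unital gives $s=1$. This set is admissible whenever $K$ is transitive on $F^*$, and the graphs are then given by (\ref{eq:act}) with $D = F^*$. For $G \ge \PGU(3,q)$ they are the unitary graphs of \cite{GMPZ}. However, $K$ can be transitive although $G$ does not contain $\PGU(3,q)$. An example is $q=8$ and $K = \la T,\ x \mapsto \omega x^4 \ra$. Such groups should be added to \cite[Theorem 1(b)]{GMPZ}.
\end{remark}

\begin{example}[Rows 3--5]
In row 3, $L$ contains $\SL(2,q)$ acting on $\De$ as on the nonzero vectors of $\FF_q^2$, so $Z$ is admissible. The orbitals are determined in \cite[Section 4]{FZZ}.

In rows 4 and 5 the lines and planes through $\s$ form $\PG(2,q)$, and $K$ is transitive on the $q^2$ planes through $\s$ that miss $\t$. (For $G = A_7$ we have $H \cong \PSL(3,2)$ and $K \cong A_4$.) In row 4, two flags $(\s_1, \pi_1)$, $(\s_2, \pi_2)$ with $\s_1 \notin \pi_2$ and $\s_2 \notin \pi_1$ amount to a decomposition $\FF_q^4 = \s_1 \oplus \s_2 \oplus (\pi_1 \cap \pi_2)$. So for $G \ge \PSL(4,q)$ there is just one graph, in which all such pairs are adjacent. In row 5, $K$ is doubly transitive on $A$. There are two graphs, according to whether the planes of adjacent flags are parallel or not.
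\end{example}

\begin{example}[Row 6]
Let $\b$ be the symplectic form on $\FF_q^4$. By Witt's theorem, the stabilizer in $\Sp(4,q)$ of a totally isotropic $2$-subspace is transitive on the vectors outside it. The same holds in $\Sp(4,2)' \cong A_6$, where the stabilizer of a perfect matching of $K_6$ is transitive on the other twelve edges.

The vertices are the flags $(x, x+U)$ with $U$ totally isotropic of dimension $2$. Consider $(x, x+U)$ and $(y, y+U')$ with $y-x \notin U \cup U'$. The $\Sp(4,q)$-orbits of such pairs are as follows:
\begin{itemize}
\item[(i)] $U = U'$;
\item[(ii)] $\dim(U \cap U') = 1$ and $y-x \notin U+U'$;
\item[(iii)] $\dim(U \cap U') = i$ and $y-x = u+u'$ with $u \in U$, $u' \in U'$ and $\b(u,u') = \l$, where $i \in \{0,1\}$ and $\l \in \FF_q$ are fixed, and $\l \ne 0$ if $i=1$.
\end{itemize}
Indeed, for $i=0$ the stabilizer $\GL(U)$ of $U$ and $U'$ acts dually on $U'$, and is transitive on the pairs of nonzero vectors with $\b(u,u') = \l$. The other cases follow from Witt's theorem. Reversing a pair replaces $\l$ by $-\l$. If $\Sp(4,q) \le H$, then $H$ acts on the values of $\b$ as a subgroup of $\GaL(1,q)$. The graphs are then given by (i), by (ii), and by (iii) with $\l$ running over an orbit $O = -O$ of that subgroup.
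\end{example}

\begin{example}[Row 7]
\label{ex:one}
Let $n \equiv 1 \pmod 4$ and $C = \la \omega^4 \ra \le \FF_n^*$. Let $H \le \GaL(1,n)$ be transitive on $\FF_n^*$ and induce the dihedral group $D_8$ on the four cosets of $C$. This requires $n = p^{2f}$ with $p \equiv 3 \pmod 4$. Put $Z = C \cup \omega C$, the connection set of the Peisert graph \cite{Peisert}.

The group $T = H \cap \FF_n^*$ is cyclic and normal with cyclic quotient, so it induces the rotations of $D_8$. Hence $|H:TK| = |\FF_n^*:T|$ is odd. Therefore $K$ induces a reflection, which interchanges the two members of $A$, and $Z$ is admissible. There are two graphs on $\FF_n \times \cZ$. In both, adjacency of $(x, Z_1)$ and $(y, Z_2)$ requires $0 \ne y-x \notin Z_1 \cup Z_2$. In addition, $Z_1 = Z_2$ in the first graph and $Z_1 \ne Z_2$ in the second.
\end{example}

\begin{example}[Rows 8--10]
\label{ex:spor}
In row 8 we require that $G$ preserve the $\PSL(3,q)$-orbit of the hyperoval $Z \cup \{\s\}$. For $q=2$, $\De$ is a line and $L \cong S_3$ is transitive on it. For $q=4$ there are three orbits of $56$ hyperovals, permuted naturally by ${\rm P\Gamma L}(3,4)/\PSL(3,4) \cong S_3$. A hyperoval has stabilizer $A_6$ in $\PSL(3,4)$, and the $15$ points off it correspond to its partitions into three pairs. The point stabilizer $A_5$ is transitive on these.

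In row 9, $H \unrhd \PSL(3,4)$ acts on $Y = \PG(2,4)$ and $Z$ is a line. In row 10, $H = {\rm O}^-(6,2)$ acts on $Y$ as on the $27$ nonzero singular vectors. Here $Z$ consists of the nonzero vectors of a totally singular $2$-subspace, and is admissible by Witt's theorem.
\end{example}

\begin{example}[Rows 11--16]
\label{ex:star}
Suppose that $H$ acts on a set $I$ of $v$ symbols, and that there is an equivariant map from $Y$ onto the set of $2$-subsets of $I$. A {\em star} is the set of points of $Y$ whose $2$-subset contains a given symbol. It has $s=2$, and is admissible if $K$ is transitive on the symbols outside the $2$-subset of $\t$.

In row 11, $H \cong A_5$ acts on $Y$ as on $2$-subsets. In row 12, view $\FF_2^4$ as the space of even weight vectors of $\FF_2^6$ modulo the all-one vector, so that $Y$ is the set of $2$-subsets of six symbols. In both rows $H$ is $3$-transitive on $I$, so stars are admissible.

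In rows 13--16, $H$ acts on the $1$-subspaces of $\FF_q^2$ respectively as $A_4$ on $2$-subsets, $S_4$ on ordered pairs, $A_5$ or $S_5$ on $2$-subsets, and $A_5$ on ordered pairs. These actions are determined by their degrees, except in row 14. There the stabilizer is generated by a transposition, because elements of order $4$ in $\SL(2,11)$ have no eigenvector. In rows 13, 14 and 16, $H$ contains all scalars, so $K$ induces the whole stabilizer of $\la \t \ra$. In row 15, an element of order $3$ fixing $\la \t \ra$ fixes $\t$. Thus in the four rows $K$ induces on $I$ a double transposition, a transposition, a $3$-cycle and a $3$-cycle respectively, and stars are admissible.
\end{example}

\section{Properties of admissible sets}
\label{sec:adm}

Let $Z$ be admissible, and put
$$
\rho = v/s = |Y|/|Z|.
$$
The two ratios are equal by counting incident pairs. Unless stated otherwise, we assume from now on that
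\begin{equation}
\label{eq:hyp}
s \ge 2, \qquad k \ge 2, \qquad v > s(s-1).
\end{equation}
The following consequences will be used without comment. The number $k$ divides $|K|$, and $k > s(s-2)$. Either $k > v/2$ or $(v,s) = (4,2)$. Finally $s < \rho+1$, so if $\rho \le r$ for an integer $r$, then $s \le r$ and $v \le r^2$.

\begin{lemma}
\label{lem:basic}
\begin{itemize}
\item[\rm (a)] $Z$ is not a block of imprimitivity of $H$ on $Y$, and $S(\t)$ is not one on $\cZ$. If $v=4$, then $H$ induces a nonabelian group on $\cZ$.
\item[\rm (b)] Let $\Pi$ be an $H$-invariant partition of $Y$. The classes that meet $\De$ all meet it in the same number of points. Either $Z$ is a union of classes, or it meets every class.
\item[\rm (c)] If $N \unlhd H$ acts nontrivially on $\cZ$, then $N$ has at most $s$ orbits on $\cZ$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Two distinct members of $\cZ$ contain $\t$, so $Z$ is not a block. If $S(\t)$ were a block, these two members would lie in the same sets $S(x)$, and so would be equal. In a transitive abelian group the orbits of any subgroup are blocks. For $v=4$ this would make $A$, and hence $S(\t)$, a block.

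(b) The first statement holds because $L$ is transitive on $\De$. It implies the second.

(c) Suppose $S(\t)$ is $N$-invariant. Then so is every $S(x)$, whence $S(x^g) = S(x)$ for $g \in N$. Thus every member of $\cZ$ is $N$-invariant, a contradiction. So some $N$-orbit meets both $S(\t)$ and $A$. As $K$ is transitive on $A$, every $N$-orbit meets $S(\t)$.
\end{proof}

When $Z$ is a union of classes of $\Pi$, we also regard it as a subset of $\Pi$. The partition into singletons is allowed. The second part of the next lemma is the familiar case of equality in the Delsarte--Hoffman bound.

\begin{lemma}
\label{lem:graph}
Suppose that $Z$ is a union of classes of an $H$-invariant partition $\Pi$, and that $H$ preserves a connected graph of valency $\kappa$ on $\Pi$. Then $\rho \le \kappa+1$. If the graph is strongly regular with least eigenvalue $-\theta$ and $Z$ is a coclique, then $\rho = 1 + \kappa/\theta$.
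\end{lemma}

\begin{proof}
All vertices outside $Z$ have the same number $c$ of neighbours in $Z$, and $c \ge 1$ by connectedness. Counting edges gives $c(\rho-1) \le \kappa$, with equality if $Z$ is a coclique. In that case the function equal to $\kappa$ on $Z$ and to $-c$ elsewhere is an eigenvector with eigenvalue $-c$. Hence $c = \theta$.
\end{proof}

Call two points of $Y$ {\em joined} if some member of $\cZ$ contains both. Call $Z$ {\em planar} if $s \ge 3$ and $Z$ is a union of classes of an $H$-invariant partition $\Pi_0$ such that $(\Pi_0, \cZ) \cong \PG(2,s-1)$, with $H$ inducing a group containing $\PSL(3,s-1)$. The action of $H$ on $\Pi_0$ then determines $\cZ$: the line through two points consists of them and the shorter remaining orbit of their stabilizer.

\begin{lemma}
\label{lem:planar}
Either $Z$ is planar, or some two points of $Y$ are not joined.
\end{lemma}

\begin{proof}
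F\"uredi \cite{Furedi} proved that an intersecting family $\mathcal{F}$ of $s$-sets either is the set of lines of a projective plane of order $s-1$ (a triangle if $s=2$), or has a point lying in at least $|\mathcal{F}|/(s-1)$ members.

Suppose any two points are joined. Then the distinct sets $S(x)$ form an intersecting family $\mathcal{F}$. Each element of $\cZ$ lies in $|\mathcal{F}|s/v < |\mathcal{F}|/(s-1)$ of them. So $\mathcal{F}$ is a plane of order $m = s-1$, and $m \ge 2$ because $m^2 = k \ge 2$. Let $\Pi_0$ be the partition of $Y$ according to $S(x)$. Then $(\Pi_0, \cZ)$ is the dual plane, and $H$ is transitive on its non-incident point-line pairs.

This is known to imply double transitivity; we include the short argument. Let $P$ be a point and $O \ne \{P\}$ an $H_P$-orbit of points. The $m^2$ lines missing $P$ all meet $O$ in the same number $c$ of points, so $|O| = cm$. For $P' \in O$, the $m$ lines through $P'$ that miss $P$ contain $m(c-1)$ other points of $O$. Hence $O$ contains all $m$ points of the line $PP'$ other than $P$. As $P$ and $O$ are arbitrary, the stabilizer of a line is doubly transitive on that line. So $H$ is doubly transitive on $\Pi_0$. By the Ostrom--Wagner theorem \cite{OW}, a finite projective plane with a doubly transitive collineation group is Desarguesian, and the group contains $\PSL(3,m)$.
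\end{proof}

\begin{lemma}
\label{lem:prim}
Suppose that $Z$ is a union of classes of an $H$-invariant partition $\Pi$ on which $H$ is primitive. If $H$ is doubly transitive on $\Pi$, then $Z$ is planar with $\Pi_0 = \Pi$. If $H$ has rank $3$ on $\Pi$ with self-paired orbitals, then $Z$ is a coclique in one of the two orbital graphs.
\end{lemma}

\begin{proof}
If $Z$ is planar, then $\Pi$ refines $\Pi_0$, and so $\Pi = \Pi_0$ by primitivity. Also, $Z$ contains at least two classes by Lemma \ref{lem:basic}(a). Both statements now follow from Lemma \ref{lem:planar}.
\end{proof}

The next lemma does not involve (\ref{eq:hyp}).

\begin{lemma}
\label{lem:onedim}
Let $q = p^e$, and let $O$ be an orbit of a subgroup $M$ of $\GaL(1,q)$ with $(q-1)/2 < |O| < q-1$. Then $\FF_q^* \setminus O$ is a coset of a subgroup of $\FF_q^*$ of odd prime index $\ell$, and $\ell-1$ divides $e$.
\end{lemma}

\begin{proof}
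Factor out of $\FF_q^*$ the group of all multiplications that preserve $O$, and write the quotient additively as $\ZZ_m$, where $m>1$. As $M/(M \cap \FF_q^*)$ is cyclic, $O$ becomes a cycle of a map $h: x \mapsto ax+b$, with $a$ a power of $p$. No nonzero translation preserves this cycle.

Let $\ell$ be any prime dividing $m$, and $N$ the subgroup of $\ZZ_m$ of order $\ell$. Suppose $O$ meets $j$ cosets of $N$, each in $c$ points. Then $\ell/2 < c < \ell$. On such a coset $h^j$ acts as an affine map of $\ZZ_{\ell}$ with multiplier $a^j$ and a cycle of length $c$. Hence $\ell$ is odd, $c = \ell-1$, and $a^j$ is a primitive root modulo $\ell$. It follows that $j$ is odd, and that $a$ and $p$ are primitive roots modulo $\ell$. In particular, $\ell-1$ divides $e$.

Suppose a prime $\ell'$ divides $m/\ell$. By the previous paragraph applied to $\ell'$, the map $h$ has cycles of lengths $1$ and $\ell'-1$ on the quotient $\ZZ_{\ell'}$ of $\ZZ_m/N$. Since $|O| > m/2$, the image of $O$ is the longer cycle. So the even number $\ell'-1$ divides $j$, a contradiction. Thus $m = \ell$, and the result follows.
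\end{proof}

\begin{lemma}
\label{lem:scalars}
Suppose $G$ is affine with $H \le \GaL(d,q)$, $q = p^e$, and that $Z$ is not invariant under $\FF_q^*$. Then either $v=4$, or $v \le \ell^2$ for an odd prime $\ell$ such that $\ell \mid q-1$ and $\ell-1 \mid e$.
\end{lemma}

\begin{proof}
Let $v \ne 4$, so that $k > v/2$, and partition $Y$ into $\FF_q^*$-orbits. By Lemma \ref{lem:basic}(b), if a class meets $\De$, then more than half, but not all, of its points lie in $\De$. These points form an orbit of the stabilizer of the class in $L$, which acts on the class as a subgroup of $\GaL(1,q)$. Lemma \ref{lem:onedim} gives $\rho \le \ell$, and so $v \le \ell^2$.
\end{proof}

\section{Characterization of the graphs in rows 1 and 2}
\label{sec:char}

In this section $\soc(G)$ is $\PSL(2,q)$, $\PSU(3,q)$, $\Sz(q)$ or ${}^2G_2(q)$, of degree $q+1$, $q^3+1$, $q^2+1$ or $q^3+1$ respectively, with $q>3$ in the last case. We use the following standard facts (see \cite[Section 7.7]{DM}). We have $H = Q \rtimes K$, where $Q$ is a $p$-group acting regularly on $Y$. Let $\Phi$ be the Frattini subgroup of $Q$. Then $Q/\Phi$ is the additive group of a field $F$, of order $q^2$ in the unitary case and $q$ otherwise. The group $K$ acts faithfully on it as a subgroup of $\GaL(1,F)$. It contains the subgroup $T$ of $F^*$ of index $\gcd(2,q-1)$, $\gcd(3,q+1)$, $1$ or $1$ respectively. In particular, $H$ is soluble.

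\begin{theorem}
\label{thm:char}
For these groups, an admissible set satisfying (\ref{eq:hyp}) is as in row 1 or row 2.
\end{theorem}

We first prove a lemma that holds without (\ref{eq:hyp}).

\begin{lemma}
\label{lem:char}
For every admissible $Z$, the group $\Phi$ has more than $|T|$ orbits on $\cZ$.
\end{lemma}

\begin{proof}
If $Q$ fixed the $\Phi$-orbit of $Z$, then $Q = \Phi Q_Z$, and so $Q = Q_Z$. This is impossible as $Q$ is transitive on $Y$. Therefore the permutation character of $Q/\Phi$ on the set of $\Phi$-orbits has a nonprincipal constituent, in addition to the principal one. This character is $T$-invariant, and $T$ is semiregular on the nonprincipal irreducible characters of the additive group of $F$. So its degree exceeds $|T|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
As $H$ is soluble, $Z$ is not planar. By Lemma \ref{lem:planar}, some two points are not joined.

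Let $\soc(G) = \PSL(2,q)$. Since $|Z| \ge 2$, the group $H$ is intransitive on the $2$-subsets of $Y = \FF_q$. Hence $q \equiv 1 \pmod 4$ and $G \le \PSiL(2,q)$, and $Z$ is a coclique in the Paley graph or in its complement. Both graphs have $\kappa = (q-1)/2$ and $\theta = (\sqrt q+1)/2$, so $|Z| = \sqrt q$ by Lemma \ref{lem:graph}. Blokhuis \cite{Blokhuis} proved that, for odd $r$, an $r$-subset of $\FF_{r^2}$ whose nonzero differences are all squares, or all nonsquares, is an $\FF_r$-line. This gives row 1.

Now consider the other three families, and write $q = p^e$. Suppose $\Phi$ acts nontrivially on $\cZ$. Lemmas \ref{lem:basic}(c) and \ref{lem:char} give $s > |T|$, so
$$
|K| \ge k \ge s(s-2)+1 \ge |T|^2.
$$
If $T = F^*$, this contradicts $|K:T| \le |\Aut(F)| < |T|$. Otherwise $\soc(G) = \PSU(3,q)$ with $q \ge 5$, and it contradicts $|K:T| \le 6e < (q^2-1)/3$. Hence $\Phi$ fixes $Z$. We may therefore regard $Z$ as a subset of $F$, on which $H$ acts as $F \rtimes K$. It has at least two elements by Lemma \ref{lem:basic}(a).

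The differences of pairs of elements of $F$ that are not joined form a nonempty proper $K$-invariant subset $R$ of $F^*$. So $T \ne F^*$, which means that $\soc(G) = \PSU(3,q)$, $3 \mid q+1$ and $e$ is odd. The set $R \cup \{0\}$ is a union of $m$ one-dimensional $\FF_q$-subspaces, where $m = (q+1)/3$ or $2(q+1)/3$. The Cayley graph of $F$ with connection set $R$ is connected and strongly regular, with $\kappa = m(q-1)$ and $\theta = m$. As $Z$ is a coclique in it, Lemma \ref{lem:graph} gives $\rho = q$. Thus $Z$ has $q$ elements in $F$.

The group $\bar L$ induced by $L$ on $F$ is transitive on $F \setminus Z$, so its order is divisible by $q(q-1)$. Let $P$ be its subgroup of translations. Then $|\bar L : P|$ divides $2e(q^2-1)$. As $q \nmid 2e$, we have $P \ne 0$. We claim that $P$ is an $\FF_q$-subspace. This is clear if $e=1$. If $e \ge 3$, then, as $e$ is odd, Zsigmondy's theorem gives a prime $\ell$ modulo which $p$ has order $e$. We have $\ell \mid q-1$ and $\ell \nmid 2e$. So $\bar L$ has an element of order $\ell$, and its linear part is multiplication by an element that generates the field $\FF_q$. This multiplication preserves $P$, which proves the claim.

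Since $Z$ is a union of cosets of $P$, it is an $\FF_q$-line. We are thus in Example \ref{ex:unitary}. The case $j=3$ is excluded because it has $v = s(s-1)$.
\end{proof}

\section{Proof of Theorem \ref{thm:class}}
\label{sec:proof}

By Section \ref{sec:def}, it remains to show that every admissible $Z$ satisfying (\ref{eq:hyp}) is in Table \ref{tab}. The doubly transitive groups are as follows (see \cite{Kantor} and \cite[Appendix 1]{Liebeck}), with $G$ affine in (vi)--(ix):
\begin{itemize}
\item[(i)] $\soc(G)$ is $A_n$ or a Mathieu group, and $G$ is $3$-transitive;
\item[(ii)] $G$ is as in Section \ref{sec:char}, or $G = {}^2G_2(3)$ and $n=28$;
\item[(iii)] $X = \PG(d-1,q)$ with $d \ge 3$, and $\soc(G) = \PSL(d,q)$ or $(G,d,q) = (A_7,4,2)$;
\item[(iv)] $G = \Sp(2d,2)$ with $d \ge 3$, and $n = 2^{2d-1} \pm 2^{d-1}$;
\item[(v)] $(G,n)$ is $(\PSL(2,11), 11)$, $(Co_3, 276)$ or $(HS, 176)$;
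\item[(vi)] $H \le \GaL(1,n)$;
\item[(vii)] $H$ is $\FF_q$-semilinear and has a normal subgroup $M$, transitive on $Y$, which is $\SL(d,q)$ or $\Sp(2d,q)'$ with $d \ge 2$, or $G_2(q)'$ with $q$ even, or $A_7 < \GL(4,2)$;
\item[(viii)] $H \le \GaL(2,q)$ has a normal subgroup $M$, where $M = \SL(2,5)$ and $q \in \{9,11,19,29,59\}$, or $M = \SL(2,3)$ and $q \in \{5,7,11,23\}$;
\item[(ix)] $H = \SL(2,13)$ and $n = 3^6$; or $n = 3^4$ and $H$ has a normal subgroup $E \cong D_8 \circ Q_8$ with $H/E \le S_5$.
\end{itemize}

We also need the smallest index $\mu(M)$ of a proper subgroup of certain groups $M$; see \cite[Table 4]{GMPS}.
\begin{itemize}
\item $\mu(\SL(d,q)) = (q^d-1)/(q-1)$, except that $\mu(\SL(2,q)) = q$ for primes $q \le 11$, $\mu(\SL(2,9)) = 6$ and $\mu(\SL(4,2)) = 8$.
\item $\mu(\Sp(2d,q)) = (q^{2d}-1)/(q-1)$ for $d \ge 2$ and $q \ge 3$, except that $\mu(\Sp(4,3)) = 27$.
\item $\mu(G_2(q)) = (q^6-1)/(q-1)$ for even $q \ge 8$, and $\mu(G_2(4)) = 416$.
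\item $\mu(\Sp(2d,2))$ and $\mu(\Omega^{\pm}(2d,2))$ exceed $2^{2d-2}$ for $d \ge 4$.
\end{itemize}
Facts about individual groups are taken from \cite{Atlas}. Note that a normal subgroup $M$ of $H$ that is transitive on $Y$ cannot fix $Z$. So $M_Z$ is a proper subgroup of $M$ whose index divides $v$.

\medskip
{\bf Case (i)}~By Lemma \ref{lem:prim}, $Z$ is planar with point set $Y$, and so $\soc(H) = \PSL(3,s-1)$. This happens only for $\soc(G) = M_{22}$, and gives row 9.

\medskip
{\bf Case (ii)}~If $G = {}^2G_2(3)$, then $|K| = 2$. This forces $v=4$, which does not divide $|H| = 54$. The other groups give rows 1 and 2 by Theorem \ref{thm:char}.

\medskip
{\bf Case (iii)}~Let $\Pi$ be the partition of $Y$ given by the lines through $\s$. The group $H$ is doubly transitive on $\Pi = \PG(d-2,q)$, and induces a group with normal subgroup $\PSL(d-1,q)$. If $Z$ is a union of classes, then Lemma \ref{lem:prim} gives $d=4$ and row 4. So suppose that $Z$ is not a union of classes, and hence meets every class. If $G = A_7$, then $\rho \le 2$ and $v=4$, which is impossible for $H \cong \PSL(3,2)$.

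Let $\soc(G) = \PSL(d,q)$. Then $H$ has rank $3$ on $Y$, and $\Pi$ is its only nontrivial invariant partition. So $Z$ is not planar. Points in different classes are joined, and hence by Lemma \ref{lem:planar} points in the same class are not. Thus $Z$ contains exactly one point of each class, $\rho = q$ and $v \le q^2$.

A central collineation with centre $\s$ that fixes $Z$ must fix it pointwise. Hence the group $E$ of the $q^{d-1}$ elations with centre $\s$ is semiregular on $\cZ$. It follows that $d=3$, $v = q^2$ and $H = EL$. If $q \ne 2,4$, then $\PSL(3,q)$ contains a nontrivial homology with centre $\s$. As $H = EL$, so does $L$. Then $Z$ is its axis, and we have row 3. If $q = 2$ or $4$, then $L$ is $3$-transitive on $\Pi$, and so on $Z$. Hence either $Z$ is a line, or no three of its points are collinear. In the latter case $Z \cup \{\s\}$ is a hyperoval, and $G$ preserves its $\PSL(3,q)$-orbit because $H = EL$. This gives row 8.

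\medskip
{\bf Case (iv)}~Here $H = {\rm O}^{\pm}(2d,2)$ acts on $Y$ as on the nonzero singular vectors, primitively and with rank $3$. By Lemma \ref{lem:prim}, the vectors of $Z$ are pairwise orthogonal or pairwise non-orthogonal.

In the first case they span a totally singular subspace $W$. The $L$-orbit $\De$ is not contained in $W^{\perp}$, so it is disjoint from $W^{\perp}$. Hence $Z = W \setminus \{0\}$ and $W$ is maximal. For plus type,
$$
\rho = 2^{d-1}+1, \qquad s = \prod_{i=0}^{d-2}(2^i+1) \ge \rho+1,
$$
a contradiction. For minus type, $\rho = 2^d+1$ and $s = \prod_{i=2}^{d-1}(2^i+1)$. Then $s < \rho+1$ only for $d=3$, and this is row 10.

In the second case, Lemma \ref{lem:graph} applied to the orthogonality graph gives $|Z| = 2^{d-1}+1$ for plus type and $|Z| = 2^d+1$ for minus type. The Gram matrix of $Z$ is $J+I$, which has rank at least $|Z|-1$ over $\FF_2$. So $|Z| \le 2d+1$. This leaves plus type with $(d, |Z|, \rho) = (3,5,7)$ or $(4,9,15)$. By Witt's theorem $H$ is transitive on the ordered triples of pairwise non-orthogonal singular vectors, so every such triple lies in a member of $\cZ$. The number of triples beginning with $\t$ is $16 \cdot 6$ or $64 \cdot 28$ respectively. A member of $S(\t)$ contains $4 \cdot 3$ or $8 \cdot 7$ of them. Thus $s \ge 8$ or $s \ge 32$, contrary to $s < \rho+1$.

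\medskip
{\bf Case (v)}~If $G = \PSL(2,11)$, the orbital graphs of $H \cong A_5$ on $Y$ are the Petersen graph and its complement. Lemmas \ref{lem:prim} and \ref{lem:graph} give $|Z| = 4$ for the first, and the impossible value $5/2$ for the second. A coclique of size $4$ in the Petersen graph is a star, so we have row 11.

If $G = Co_3$, the orbital graphs are the McLaughlin graph and its complement, with $(\kappa, \theta) = (112, 28)$ and $(162, 3)$. So $\rho = 5$ or $55$, whence $s \le 55$ and $5 \le |Z| \le 55$. The subgroup $\PSU(4,3)$ of $K$ has no proper subgroup of index below $112$, so it fixes every member of $S(\t)$. But its orbits on $Y \setminus \{\t\}$ have lengths $112$ and $162$, a contradiction.

If $G = HS$, then $H = \PSU(3,5).2$ is primitive on $Y$ with subdegrees $1, 12, 72, 90$, and $|K| = 1440$. By Lemma \ref{lem:graph}, $\rho \le 13$, so $|Z| \ge 14$ and $v \le 169$. The proper subgroups of $\PSU(3,5)$ of index at most $169$ have index $50$ or $126$. Hence $v \in \{50, 100, 126\}$. Since $|Z| = 175s/v$ is an integer and $s(s-1) < v$, the pair $(v,s)$ is $(50,4)$, $(50,6)$ or $(100,8)$. In none of these cases does $k$ divide $1440$.

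\medskip
{\bf Case (vi)}~If $k > v/2$, then by Lemma \ref{lem:onedim} the set $Z$ is a coset of a subgroup of $\FF_n^*$. It is then a block of $H$, contrary to Lemma \ref{lem:basic}(a). So $(v,s) = (4,2)$.

Let $T = H \cap \FF_n^*$ and $H = T \la h \ra$. The group induced on $\cZ$ is metacyclic and nonabelian, so it is $D_8$, with $T$ inducing the rotations and $h$ a reflection. The group $K$ acts nontrivially and fixes $S(\t)$, which is not a block. Hence it induces a group generated by one reflection. As $H/T$ is cyclic, it follows that $|H:TK| = |\FF_n^*:T|$ is odd.

Let $C = \la \omega^4 \ra$. Then $T$ maps onto $\FF_n^*/C \cong \ZZ_4$, and the kernel is its subgroup $T_0$ of index $4$. Since $h$ inverts $T/T_0$, it acts on $\ZZ_4$ as a reflection. So $H$ induces $D_8$ on the cosets of $C$, and $N = T_0 \la h^2 \ra$ is the kernel of both this action and the action on $\cZ$. Now $N$ has $|H:NK| = 4$ orbits on $Y$, which must be the cosets of $C$. Therefore $Z$ is a union of two cosets. They are consecutive because $Z$ is not a block, and we have row 7.

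\medskip
{\bf Case (vii)}~Suppose first that $Z$ is not invariant under $\FF_q^*$. Then $q \ge 3$, and $Z$ meets every $1$-subspace. We apply Lemma \ref{lem:scalars}. If $v=4$, then $M = \SL(2,3)$ and $|M_Z| = 6$. But then $-1 \in M_Z$, a contradiction. So $v \le \ell^2$ with $\ell$ as in that lemma, and $q$ is neither a prime nor $9$. As $\ell-1$ divides $e$, we have $v \le q$, unless $q=4$ and $v \le 9$, or $q=16$ and $v \le 25$. The values of $\mu$ leave only $M = \SL(2,4)$ and $M = \SL(2,16)$. Moreover, $M_Z$ is a Borel subgroup, or else $q=4$ and $M_Z \cong D_{10}$. A Borel subgroup is transitive on the vectors outside a $1$-subspace. As $|Z| < |Y|/2$, this would put $Z$ inside that subspace, which is impossible.

So $q=4$, $v=6$, $s=2$ and $|Z|=5$. Any scalar in $H$ centralizes $M$, which is doubly transitive on $\cZ$, and therefore fixes $Z$. Hence $H \cap \GL(2,4) = M$. If $H=M$, then $L \cong D_{10}$ is regular on $\De$, and its involutions fix only one nonzero vector. This is false, so $H$ is conjugate to ${\rm \Sigma L}(2,4)$. Being a subgroup $S_5$ of $\Sp(4,2) \cong S_6$ that is transitive on $Y$, it is the group $\PGL(2,5)$ of Example \ref{ex:star}. Then $L$ is the stabilizer of a symbol, and its only invariant $5$-subset of $Y$ is a star. This is in row 12.

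Now suppose that $Z$ is invariant under $\FF_q^*$, and regard it as a subset of the set $\Pi$ of $1$-subspaces. If $M = \SL(d,q)$ or $A_7$, then $H$ is doubly transitive on $\Pi$, and Lemma \ref{lem:prim} gives row 5.

Let $M = \Sp(2d,q)'$. Then $H$ is primitive of rank $3$ on $\Pi$. If the elements of $Z$ are pairwise orthogonal, then as in Case (iv) they form a maximal totally isotropic subspace. So $\rho = q^d+1$ and $s = \prod_{i=1}^{d-1}(q^i+1)$. The inequality $s < \rho+1$ forces $d=2$, and we have row 6. Otherwise $Z$ is a coclique in the orthogonality graph, for which $\kappa = q(q^{2d-2}-1)/(q-1)$ and $\theta = q^{d-1}+1$. Hence $\rho = (q^d-1)/(q-1)$ and $|Z| = q^d+1$. For $q \ge 3$ this gives $v \le \rho^2 < \mu(M)$, a contradiction. For $q=2$ the Gram matrix gives $2^d+1 \le 2d+1$, so $d=2$. Then $Z$ is a set of five pairwise intersecting $2$-subsets of six symbols, that is, a star. This completes row 12.

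Let $M = G_2(q)'$. Then $H$ preserves the collinearity graph of a generalized hexagon on $\Pi$, which has valency $q^2+q$. So $\rho \le q^2+q+1$ and $v \le (q^2+q+1)^2$. This is less than $\mu(M)$ for $q \ge 8$. For $q=4$, the only proper subgroups of $M$ of index at most $441$ have index $416$. So $v = 416$, and $416|Z| = 1365s$. This implies $32 \mid s$, whereas $s \le 21$.

For $q=2$ we have $M \cong \PSU(3,3)$ and $v \le 49$, so $v = 28$ or $36$. Since $|Z| = 63s/v$ is an integer which is at least $9$, we get $(v,s,|Z|) = (28,4,9)$. Now $H \le \Sp(6,2)$ permutes the $28$ elliptic quadratic forms belonging to the symplectic form. The group $M$ fixes none of them and $\mu(M) = 28$, so $M$ is transitive on them. Its subgroups of index $28$ are maximal and conjugate. Hence $M_Z$ fixes exactly one form, which is then fixed by $L$. So $L$ has invariant subsets of $Y$ of sizes $27$ and $36$, contrary to $|\De| = 54$.

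\medskip
{\bf Case (viii)}~By Lemma \ref{lem:scalars}, $Z$ is invariant under $\FF_q^*$ unless $v=4$.

Let $M = \SL(2,5)$. If $q$ is prime, then $H \le M\FF_q^*$. If $q=9$, then $M$ has two orbits of length $40$ on $Y$. Suppose $v=4$, so that $M$ acts trivially on $\cZ$. Then either $H$ induces an abelian group on $\cZ$, or $Z$ is an $M$-orbit. Both contradict Lemma \ref{lem:basic}(a). So $v \ne 4$, and $Z$ is a set of $1$-subspaces. For $q=9$, $H$ acts on the $1$-subspaces as on the $2$-subsets of five symbols, and the argument used for $\PSL(2,11)$ gives row 15. For prime $q$, $H$ induces $A_5$ on $\cZ$, and $|K|$ divides $60/(q+1)$. As $k \ge 3$, we have $q = 11$ or $19$. If $q=11$, then $k=5$ and $v \in \{7,8\}$, which does not divide $60$. If $q=19$, then $k=3$, $v=5$ and $H = M\FF_q^*$. The group $L$ induces $A_4$ on the $20$ ordered pairs of symbols, with orbits of lengths $4$, $4$ and $12$. So $Z$ is a star, and we have row 16.

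Let $M = \SL(2,3)$. Its normalizer in $\GL(2,q)$ has order $24(q-1)$, induces $S_4$ on the $1$-subspaces, and is abelian modulo $M$. So $|K|$ divides $24/(q+1)$, and $q \ne 23$. If $q=7$, then $k=3$ and $v=5$, which does not divide $|H|$. If $k=4$, then $q=5$, $|H|=96$ and $v=6$. In this case $H$ acts on the six $1$-subspaces as the rotation group of an octahedron on its vertices. The set $Z$ consists of two vertices, and they are antipodal since $L$ is transitive on the other four. So $Z$ is a block, a contradiction.

Thus $v=4$ and $q \in \{5, 11\}$. By Lemma \ref{lem:basic}(a), $M$ acts nontrivially on $\cZ$. So $H$ acts on $\cZ$ as on the four Sylow $3$-subgroups of $M$. As $K$ has an orbit of length $2$, either $q=11$ and $|H| = 240$, or $q=5$ and $|H| \in \{48, 96\}$. In each case $H$ contains all scalars, and they fix $Z$. If $|H|=96$, then $K$ is cyclic of order $4$ and is transitive on $\cZ$, which is impossible. If $|H|=48$, then $L$ has two orbits of length $3$ on the $1$-subspaces. Each is a star for one of the two equivariant identifications of the $1$-subspaces with $2$-subsets, so we have row 13. If $|H| = 240$, then $L$ has orbits of lengths $3$, $3$ and $6$ on the $1$-subspaces, and we have row 14.

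\medskip
{\bf Case (ix)}~If $H = \SL(2,13)$, then $|K|=3$ and $v \le 5 < \mu(H)$, a contradiction.

Let $n = 3^4$. Then $|K|$ divides $48$, and $H$ contains an element $g$ of order $5$. The group $H/E \le S_5$ acts on $\bar E = E/\la -1 \ra$ as on the even weight vectors of $\FF_2^5$, and $g$ is irreducible on $\bar E$. The ten noncentral involutions of $E$ map to the five vectors of weight $4$. Each of them fixes eight points of $Y$, and no two fix the same point, since any two generate a group containing $-1$. So $E$ has five orbits of length $16$ on $Y$, corresponding to the vectors of weight $4$.

Suppose $E$ acts trivially on $\cZ$, so that $Z$ is a union of these orbits. By Lemma \ref{lem:prim}, $H/E$ is not doubly transitive on them, and so its order divides $10$. Then $k \le 2$, whence $v=4$, which does not divide $10$.

So $E$ acts nontrivially on $\cZ$. Then $v$ is even, and $E$ has at most $s$ orbits on $\cZ$ by Lemma \ref{lem:basic}(c). The conditions $k \mid 48$, $k > s(s-2)$ and $v \mid 80s$ leave
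$$
(v,s) \in \{(4,2),\ (8,2),\ (10,2),\ (16,4),\ (20,4)\}.
$$
If $v=4$, then $g$ acts trivially on $\cZ$, and hence so does $[E,g] = E$. So $\rho > 2$, and $-1$ fixes $Z$ by Lemma \ref{lem:basic}(b). As $s \le 4$, the element $g$ fixes each $E$-orbit on $\cZ$. By irreducibility, $\bar E$ is regular on each of them. Hence $(v,s) = (16,4)$ and $k=12$. In particular, $3$ divides $|H/E|$, and so $H/E \ge A_5$.

Identify $\cZ$ with the affine space $\bar E$, and let $u \in \bar E$ be the image of the involution of $E$ fixing $\t$. The $4$-set $S(\t)$ is invariant under translation by $u$. It is therefore a coset of a $2$-subspace containing $u$, and this subspace is $K$-invariant. But $KE/E$ is the stabilizer of $u$ in $H/E$. It contains $A_4$, whose orbits on $\bar E \setminus \{0,u\}$ have lengths $4$, $4$ and $6$. This contradiction completes the proof of Theorem \ref{thm:class}. \qed

\begin{proof}[Proof of Corollary \ref{cor:bound}]
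Every reduced triple with $s \ge 2$ has $v/s \le f(s)$. This is clear if $k=1$ or $v \le s(s-1)$, and otherwise it can be read from Table \ref{tab}. Let $\PP$ be the refinement defined in the introduction, with parts of size $c$. If $s/c \ge 2$, then $v/s \le f(s/c) \le f(s)$, a contradiction. So $c=s$, as required.

Row 2 with $q = 5, 8, 11$ gives $v = sf(s)$ for $s = 2,3,4$, and row 6 does so for $s = q+1 \ge 5$. These graphs have no refinement of the stated kind, because $S(\t)$ is not a block by Lemma \ref{lem:basic}(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
Part (a) is the case $s=2$ of Theorem \ref{thm:class}. In (b) we have $k=1$ or $v \le s(s-1)$, so $v < s^2$. If $G \le \AGaL(1,n)$ and $k > s$, then $Z$ is a block by Lemma \ref{lem:onedim}, which contradicts $s \ge 2$. For the other groups with $n > 59^2$ it suffices to show that $n-1 \le v^3$.

For the groups of Section \ref{sec:char} this follows from the inequality $v > |T|$ of Lemma \ref{lem:char}. In cases (i), (iv) and (vii), $H$ has a normal subgroup $M$ that is transitive on $Y$, namely $A_{n-1}$, $\Omega^{\pm}(2d,2)$ or the group listed in (vii). Then $v^2 \ge \mu(M)^2 \ge n-1$.

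Only case (iii) remains. Here the normal subgroup $E \rtimes \SL(d-1,q)$ of $H$ is transitive on $Y$, and so acts nontrivially on $\cZ$. If $E$ acts nontrivially, then $v \ge q^{d-1}$ by the character argument in the proof of Lemma \ref{lem:char}. Otherwise $v \ge \mu(\SL(d-1,q)) = (q^{d-1}-1)/(q-1)$. In either case $n-1 = q(q^{d-1}-1)/(q-1) \le v^2$.
\end{proof}

\end{document}
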